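\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Spec}{Spec}

\title{Curves in the image of a polynomial map:\\ a decomposition theorem with polynomial bounds}
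\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the image of a degree-$d$ polynomial map $\F^n\to\F^m$ over a finite field contains no polynomial curve of degree below $u$, then the map can be written in terms of boundedly many polynomials of degree at most $d/u$. The weak regularity lemma of Moshkovitz and Woodruff bounds their number by $(2m)^{2^{d(1+o(1))}}$ in characteristic greater than $d$. We prove that $md^4/u$ polynomials suffice once the characteristic is large in terms of $m$ and $d$. The dependence on $m$ is optimal. The proof replaces iterative regularization by a single tangent-space computation, followed by bend-and-break and the minimal model program. We also obtain:
\begin{itemize}
\item The same theorem over $\mathbb{C}$, and over every pseudo algebraically closed field of characteristic zero.
\item Arithmetic circuits of size $n^{\lfloor d/u\rfloor+o(1)}$ for such maps, over the same fields, whenever $u$ is bounded and $md\le n^{o(1)}$.
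\end{itemize}
\end{abstract}

\section{Introduction}

A regularity lemma for polynomials rewrites a polynomial map in terms of a few inner polynomials that can be treated almost as independent variables~\cite{GT09,AH20}. Karam~\cite{Kar23} used this method to show that the \emph{image} of a polynomial controls its algebraic structure. For example, a non-surjective polynomial of degree $d<p$ over $\F_p$ is a function of boundedly many polynomials of degree at most $d/2$.

Moshkovitz and Woodruff~\cite{MW25} extended this to polynomial maps and made it quantitative. They define the \emph{univariate degree} of $\P\colon\F^n\to\F^m$ by
\[
\udeg(\P)=\min\{\deg\U \mid \U\colon\F\to\F^m \text{ a non-constant polynomial map},\ \Image\U\subseteq\Image\P\}.
\]
Thus $\udeg(\P)\ge2$ says that the image contains no line. Let $\rank_t(\P)$ be the Green--Tao rank, the least number of polynomials of degree at most $t$ of which $\P$ is a function.

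\begin{theorem}[\cite{MW25}]\label{thm:MW}
Let $\F$ be finite with $\ch(\F)>d$, and let $\P\colon\F^n\to\F^m$ have degree at most $d$ and $\udeg(\P)=u$. Then $\rank_{d/u}(\P)\le(2m)^{2^{d(1+o(1))}}$.
\end{theorem}

The double exponential arises because the inner degree is lowered one step at a time, and each step squares the number of inner polynomials. This happens however large the field is. The paper~\cite{MW25} asks for better bounds, and notes that a bound polynomial in $d$ would carry its applications to circuits up to degree $n^{o(1)}$. It also raises the question of infinite fields, where the difficulty is to place an \emph{entire} curve inside the image.

We prove a bound that is linear in $m$ and polynomial in $d$. It holds over all finite fields of large characteristic, and over a natural class of infinite fields.

\subsection{A dichotomy for polynomial maps}

A field is \emph{pseudo algebraically closed} (PAC) if every geometrically integral variety over it has a rational point. Algebraically closed fields and pseudo-finite fields are PAC. We write $\P\subseteq\F[X_1,\dots,X_N]$ if every component of $\P$ is a polynomial in $X_1,\dots,X_N$.

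\begin{theorem}[main theorem]\label{thm:main}
For all $m,d$ there is $p_0=p_0(m,d)$ with the following property. Let $\F$ be a finite field with $\ch(\F)>p_0$, or a PAC field of characteristic zero. Let $\P\colon\F^n\to\F^m$ have degree at most $d$, and let $1\le t<d$ be an integer. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $\P\subseteq\F[X_1,\dots,X_N]$ for some polynomials $X_i$ of degree at most $t$, where
\[N\le m\,t\,d^3.\]
\item[(b)] There is a non-constant polynomial map $\U\colon\F\to\F^m$ with $\deg\U\le d/(t+1)$ and $\Image\U\subseteq\Image\P$.
\end{enumerate}
In (a), the $X_i$ can be taken to be homogeneous in $x-x_0$, for one point $x_0\in\F^n$.
\end{theorem}

We call a field as in Theorem~\ref{thm:main} \emph{admissible} for $(m,d)$. The threshold $p_0$ does not depend on $n$. It comes from a compactness argument, and we have no useful estimate for it. In particular, we do not improve Theorem~\ref{thm:MW} when $d<\ch(\F)\le p_0$.

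Some assumption on an infinite field is necessary. Over $\mathbb{R}$, the image of $x_1^2+\dots+x_n^2$ contains no line, yet this form is not a polynomial in fewer than $n$ linear polynomials.

\subsection{Applications for generalized ranks}

Following~\cite{Kar23,MW25}, for a map $\P$ of degree $d$ let $\rk_t(\P)$ be the least number of polynomials of degree at most $d$, each a product of polynomials of degree at most $t$, whose span contains the components of $\P$.

\begin{theorem}\label{thm:rank}
Let $\F$ be a finite field admissible for $(m,d)$, and let $2\le u\le d$ be an integer. If $\P\colon\F^n\to\F^m$ has degree $d$ and $\udeg(\P)\ge u$, then
\[
\rank_{d/u}(\P)\le md^4/u \qquad\text{and}\qquad \rk_{d/u}(\P)\le(6md^3)^d .
\]
\end{theorem}

The first bound is optimal up to the factor $O(d^4/u)$; see Example~\ref{ex:sharp}. Moshkovitz and Woodruff conjecture that $\rk_{d/2}(\P)\le(2m)^{O(d)}$ when the image is line-free. The second bound has this form, in large characteristic, whenever $d\le m^{O(1)}$.

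\subsection{Applications for arithmetic circuits}

Let $S(\P)$ be the least size of an arithmetic circuit computing all components of $\P$. It is shown in~\cite{MW25} that $S(\P)\le n^{\lfloor d/u\rfloor+o(1)}$ for $u=\udeg(\P)$, provided that $d\le\frac12\log_2\log_2n$ and $m\le2^{(\log n)^{o(1)}}$. With polynomially many inner polynomials, the factor in front of $n^{\lfloor d/u\rfloor}$ becomes polynomial as well.

\begin{theorem}\label{thm:circuit}
Let $\F$ be admissible for $(m,d)$, let $2\le u\le d$ be an integer, and let $n\ge2$. If $\P\colon\F^n\to\F^m$ has degree at most $d$ and $\udeg(\P)\ge u$, then
\[
S(\P)\le O\big(md^4\,n^{\lfloor d/u\rfloor}+m(6md^3)^d\big).
\]
The second term can be dropped when $n\ge(6md^3)^{2u}$. In particular, $S(\P)\le n^{\lfloor d/u\rfloor+o(1)}$ when $u$ is bounded and $md\le n^{o(1)}$.
\end{theorem}

\subsection{The proof}

We restrict $\P$ to a generic multi-affine cube $A(s,\sigma,\tau)$, and ask how $\P\circ A$ changes to first order when $A$ moves. If it has no deformations of a certain very free kind, we call the cube \emph{rigid}. In that case the Taylor coefficients of $\P$ along $A$ of degree above $t$ are polynomials in those of degree at most $t$. There are at most $mtd^3$ of the latter, so (a) holds. This step is a variant of Draisma's embedding argument~\cite{Dra19,BDE19}. It uses truncated power series as Kumar and Saraf~\cite{KS17} do.

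The main work is to find a curve when the cube is not rigid. Each of the three variables has its own role.
\begin{itemize}
\item \emph{The variable $s$ lowers the degree.} Suppose a curve of degree $d$ escapes to infinity while its values at $t+1$ points stay fixed. Then it breaks off $t+1$ curves of total degree at most $d$. This is an affine form of bend-and-break~\cite{MM86}. For related statements see~\cite{JL18,MP12,JLR25}.
\item \emph{The variable $\sigma$ makes the curve rational over $\F$.} Bend-and-break alone gives curves over the algebraic closure. This is not enough: an elliptic paraboloid over $\F_q$ is covered by lines over $\F_{q^2}$ and contains none over $\F_q$. We show that the relevant parameter space is itself covered by affine lines. The minimal model program then gives a geometrically irreducible way of escaping to infinity. The use of connectedness theorems for this purpose goes back to Koll\'ar's proof of Ax's conjecture in characteristic zero~\cite{Kol07}; see also~\cite{HX09,dFKX17}.
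\item \emph{The variable $\tau$ puts the whole curve in the image.} A limit of curves in the image may leave the image at finitely many points. We obtain a one-parameter family of curves that contracts to a general point, and show that its general member has no such exceptional points.
\end{itemize}
These steps take place in characteristic zero. We pass to finite fields by an ultraproduct, as in~\cite{Tao15}, after reducing to a bounded number of variables.

\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The rigid case is treated in Section~\ref{sec:rigid}. Sections~\ref{sec:rescale} and~\ref{sec:place} contain two geometric tools, which Section~\ref{sec:curve} uses to construct the curve. Section~\ref{sec:together} completes the proof. The applications are in Section~\ref{sec:apps}, and open problems are in Section~\ref{sec:open}.

\subsection{Preliminaries}

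All identities between polynomials are formal. The image $\Image\P=\P(\F^n)$ always refers to rational points. If $g$ is a polynomial, or a tuple of polynomials, with coefficients in an extension of a field $E$, then $E[g]$ and $E(g)$ denote the ring and the field generated over $E$ by the \emph{coefficients} of $g$. This convention is used only for the tuple called $g$ in Section~\ref{sec:curve}.

We use four standard facts.
\begin{enumerate}
\item[(F1)] In characteristic zero, an integral variety over $E$ is geometrically integral if and only if $E$ is algebraically closed in its function field.
\item[(F2)] If a morphism of integral varieties has a geometrically integral generic fibre, then all its fibres over some dense open set are geometrically integral.
\item[(F3)] If $R\subseteq R'$ are rings and $h\in R'[s]$ is integral over $R[s]$, then the coefficients of $h$ are integral over $R$.
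\item[(F4)] A nonprincipal ultraproduct of finite fields whose characteristics tend to infinity is a PAC field of characteristic zero~\cite{Ax68}.
\end{enumerate}
For the terminology of birational geometry we follow~\cite{KM98}.

\section{The Dichotomy}\label{sec:main}

Throughout this section $\P\colon\F^n\to\F^m$ has degree at most $d$. We fix $1\le t<d$ and put
\[e=t+1.\]

\subsection{Rigid cubes}\label{sec:rigid}

Let $\Lambda_j$ be the space of polynomials in $s,\sigma,\tau$ of degree at most $j$ in each variable, so $\dim\Lambda_j=(j+1)^3$. A \emph{cube} is an element $A\in\Lambda_1^n$, with coefficients in $\F$ or in an extension of $\F$. The \emph{generic cube} has $8n$ independent indeterminates as its coefficients. Consider the polynomial map
\[
\Phi\colon\Lambda_1^n\to\Lambda_d^m,\qquad \Phi(A)=\P\circ A .
\]
If $J$ is the Jacobian matrix of $\P$, then the image of the differential of $\Phi$ at $A$ is
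\[
T_A=\{J(A)B\mid B\in\Lambda_1^n\}\subseteq\Lambda_d^m .
\]
Here all spaces are taken over the field of coefficients of $A$. Let $r$ be the dimension of $T_A$ for the generic cube. Then $\dim T_A\le r$ for every cube.

\begin{definition}[rigidity]
A cube $A$ is \emph{regular} if $\dim T_A=r$. It is \emph{rigid} if it is regular and there is no nonzero $v\in\Lambda_{d-e}^m$ with $\Lambda_e\cdot v\subseteq T_A$.
\end{definition}

For intuition, take $\P=Q^2$, where $Q$ has degree $e$ and its restriction to a cube can be deformed arbitrarily. Then $v=Q\circ A$ shows that the generic cube is not rigid.

\begin{lemma}\label{lem:open}
Rigidity is a Zariski open condition on $A$, defined over $\F$. Hence, if $\F$ is infinite and the generic cube is rigid, then some cube over $\F$ is rigid.
\end{lemma}
\begin{proof}
Let $\lambda$ range over the monomials of $\Lambda_e$, and consider the linear map
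\[
\big(v,(B_\lambda)_\lambda\big)\mapsto\big(\lambda v-J(A)B_\lambda\big)_\lambda,
\qquad v\in\Lambda_{d-e}^m,\quad B_\lambda\in\Lambda_1^n .
\]
Its rank is $(e+1)^3\dim T_A$ plus the rank of $v\mapsto(\lambda v\bmod T_A)_\lambda$. This is at most $(e+1)^3r+\dim\Lambda_{d-e}^m$, with equality exactly when $A$ is rigid. So $A$ is rigid if and only if some minor of that size is nonzero at $A$.
\end{proof}

\begin{proposition}[rigid cubes give decompositions]\label{prop:rigid}
Suppose that $\ch(\F)=0$ or $\ch(\F)>d$. If some cube over $\F$ is rigid, then alternative (a) of Theorem~\ref{thm:main} holds, with the $X_i$ homogeneous in $x-x_0$ for some $x_0\in\F^n$.
\end{proposition}
\begin{proof}
Let $A$ be rigid. Expand $\P(y+x)=\sum_{j=0}^d\P_j(y;x)$, where $\P_j$ is homogeneous of degree $j$ in $x$ and has degree at most $d-j$ in $y$. Put $H_j(x)=\P_j(A;x)$. This is an element of $\Lambda_{d-j}^m$ whose $m(d-j+1)^3$ coordinates are forms of degree $j$ in $x$. For every $\lambda\in\Lambda_1$,
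\begin{equation}\label{eq:taylor}
\Phi(A+\lambda x)-\Phi(A)=\sum_{j=1}^d\lambda^jH_j(x).
\end{equation}

Let $\pi\colon\Lambda_d^m\to\Lambda_d^m/T_A$ be the projection. Put $\Delta(B)=\Phi(A+B)-\Phi(A)$, and let $\mathfrak m$ be the ideal generated by the coordinates of $B$. We claim that
\begin{equation}\label{eq:local}
\pi(\Delta(B))\equiv G(\Delta(B))\pmod{\mathfrak m^{d+1}}
\end{equation}
for some polynomial map $G$ with no constant or linear terms.

Choose linear functionals $\ell_1,\dots,\ell_r$ on $\Lambda_d^m$ that are independent on $T_A$. The polynomials $y_i=\ell_i(\Delta(B))$ have independent linear parts, so they extend to formal coordinates $(y,z)$ at $B=0$. Let $h$ be a coordinate of $\pi(\Delta(B))$, written as a power series in $(y,z)$. The differential of $\Phi$ has generic rank $r$, so $\partial h/\partial z_i=0$ for all $i$. By the assumption on the characteristic, the terms of $h$ of degree at most $d$ involve only $y$. Since $\pi$ kills $T_A$, the series $h$ has no terms of degree below $2$. This proves~\eqref{eq:local}.

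Now let $e\le j\le d$. Substitute $B=\lambda x$ in~\eqref{eq:local}, use~\eqref{eq:taylor}, and compare the parts of degree $j$ in $x$. We find that, for every $\lambda\in\Lambda_1$, the coordinates of $\pi(\lambda^jH_j(x))$ are polynomials in the coordinates of $H_1,\dots,H_{j-1}$.

The linear map $v\mapsto(\pi(\lambda^jv))_{\lambda\in\Lambda_1}$ is injective on $\Lambda_{d-j}^m$. Indeed, the powers $\lambda^j$ span $\Lambda_j$, by polarization. So a vector $v$ in the kernel satisfies $\Lambda_ev\subseteq\Lambda_jv\subseteq T_A$, and rigidity gives $v=0$. Applying a left inverse, we see that the coordinates of $H_j$ are polynomials in those of $H_1,\dots,H_{j-1}$.

By induction, the coordinates of all the $H_j$ are polynomials in those of $H_1,\dots,H_t$. These number $\sum_{j=1}^tm(d-j+1)^3\le mtd^3$. Finally, with $x_0=A(0,0,0)$, the map $\P(x_0+x)$ is the value of $\sum_jH_j(x)$ at $s=\sigma=\tau=0$. Replacing $x$ by $x-x_0$ finishes the proof.
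\end{proof}

\subsection{Rescaling polynomial curves}\label{sec:rescale}

We describe limits of curves by valuations, so as to keep track of their fields of definition. Let $\F$ be infinite, and let $K\supseteq\F$ be a field with a discrete valuation $\nu$ that is trivial on $\F$. Write $\kappa$ for the residue field. Let $K'$ be obtained from $K$ by adjoining a $d!$-th root of a uniformizer, and let $\OO$ be its valuation ring. The residue field of $K'$ is still $\kappa$. We call a vector or a polynomial \emph{bounded} if all its coefficients lie in $\OO$.

\begin{lemma}[affine bend-and-break]\label{lem:break}
Let $\gamma\in K[s]^M$ have degree at most $d$ and be unbounded. Let $a_1,\dots,a_k\in\F$ be distinct, and suppose that each $\gamma(a_i)$ is bounded. Then there are $\rho_i\in K'$ with $\nu(\rho_i)>0$ such that $\gamma(a_i+\rho_is)$ is bounded and its reduction $\beta_i\in\kappa[s]^M$ is non-constant. Moreover,
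\[\sum_{i=1}^k\deg\beta_i\le d.\]
\end{lemma}
\begin{proof}
Write $\gamma(a_i+s)=\sum_jc_js^j$, and let $\nu(c_j)$ be the least valuation of a coordinate of $c_j$. The vector $c_0$ is bounded and some other $c_j$ is not. So $\theta_i=\max_{j\ge1}(-\nu(c_j)/j)$ is positive. Any $\rho_i\in K'$ of valuation $\theta_i$ satisfies the first assertion.

As $\F$ is infinite, there is a linear form $\ell$ over $\F$ with $\deg\ell(\beta_i)=\deg\beta_i$ for all $i$. The polynomial $\ell(\gamma(a_i+\rho_is))$ is bounded, and its reduction has degree $\deg\beta_i$. It therefore has exactly $\deg\beta_i$ roots of nonnegative valuation in an algebraic closure of $K'$, counted with multiplicity. So the nonzero polynomial $\ell(\gamma(s))$ has $\deg\beta_i$ roots in the disc $\nu(s-a_i)\ge\theta_i$. These discs are disjoint, and there are at most $d$ roots in total.
\end{proof}

We will also use the following consequence of $\nu(\rho_i)>0$. For a linear form $\ell$ over $\F$,
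\begin{equation}\label{eq:const}
\ell(\gamma)\text{ is bounded}\quad\Longrightarrow\quad \ell(\beta_i)\text{ is constant}.
\end{equation}

\subsection{A geometrically irreducible place at infinity}\label{sec:place}

We need two results from birational geometry. Below, ``lc'' abbreviates log canonical.

\begin{theorem}[\cite{BCHM10,LM22}]\label{thm:MMP}
Let $X$ be a smooth, projective, geometrically integral variety over a field $E$ of characteristic zero. Let $D$ be a reduced simple normal crossing divisor such that $K_X+D$ is not pseudo-effective. Then there exist, over $E$, a birational map $X\dashrightarrow X'$ to a normal projective variety, whose inverse contracts no divisor, and a morphism $f\colon X'\to S$ with $f_*\OO_{X'}=\OO_S$ and $\dim S<\dim X'$. Writing $D'$ for the transform of $D$, they satisfy:
\begin{itemize}
\item $(X',D')$ is lc, and $-(K_{X'}+D')$ is $f$-ample;
\item near the generic point of each lc centre of $(X',D')$, the map $X'\dashrightarrow X$ is an isomorphism onto an open set and identifies $D'$ with $D$.
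\end{itemize}
\end{theorem}

This is the output of the $(K_X+D+\varepsilon H)$-minimal model program with scaling of an ample divisor $H$, for small $\varepsilon>0$. See~\cite[Corollary~1.3.3]{BCHM10}, and~\cite[Theorem~A]{LM22} for arbitrary ground fields of characteristic zero. Every contracted ray is $H$-positive, hence $(K_X+D)$-negative. So discrepancies never decrease, and they increase strictly over the loci where a step is not an isomorphism~\cite[Lemma~3.38]{KM98}. This gives the two listed properties.

\begin{theorem}[{\cite[Theorem~6.6]{Amb03}; see also~\cite{Fuj11}}]\label{thm:conn}
Let $(Y,\Theta)$ be a projective lc pair over an algebraically closed field of characteristic zero, with $Y$ integral and $-(K_Y+\Theta)$ ample. If the pair has an lc centre, then it has exactly one minimal lc centre.
\end{theorem}

The hypothesis of the next lemma says that a non-constant polynomial curve, defined over some extension field, passes through the generic point of $W$.

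\begin{lemma}\label{lem:place}
Let $W=\Spec R$ be a geometrically integral affine variety over a field $E$ of characteristic zero. Suppose there are a field $L\supseteq E$ and an $E$-algebra homomorphism $\varphi\colon R\to L[\sigma]$ such that $\varphi(R)\not\subseteq L$ and $\varphi|_{\sigma=0}$ is injective. Then $E(W)$ has a discrete valuation $\nu$, trivial on $E$, such that:
\begin{itemize}
\item $\nu(c)<0$ for some $c\in R$;
\item $E$ is algebraically closed in the residue field of $\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose over $E$ a projective resolution $\widetilde W\to W$, and a smooth projective compactification $X$ of $\widetilde W$ whose boundary $D$ is a simple normal crossing divisor.

\emph{The divisor $K_X+D$ is not pseudo-effective.} We check this over $\overline E$. Spreading out $\varphi$ gives a smooth variety $B$ and a dominant morphism $B\times\Aff^1\to W_{\overline E}$ that is non-constant on every line $\{b\}\times\Aff^1$. After shrinking $B$, it lifts to $\widetilde W$ by properness, and extends to a morphism $h\colon B\times\PP^1\to X_{\overline E}$. The preimage of $D$ is supported on $B\times\{\infty\}$. Pull back logarithmic forms and restrict to $\{b\}\times\PP^1$ for a general $b$. This gives an injection
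\[
h_b^*\,\Omega^1_X(\log D)\longrightarrow\OO_{\PP^1}^{\oplus\dim B}\oplus\OO_{\PP^1}(-1).
\]
Its last component is nonzero, since $h_b$ is non-constant. On top exterior powers we therefore get a nonzero map $h_b^*\OO(K_X+D)\to\OO_{\PP^1}(-1)$. So $K_X+D$ has negative degree on a family of curves that covers $X$, and it is not pseudo-effective.

\emph{The boundary $D$ contains a geometrically integral subvariety.} Apply Theorem~\ref{thm:MMP}. Every prime divisor on $X'$ is the transform of one on $X$, so the elements of $R$ have no poles outside $D'$. If $D'$ missed the generic fibre of $f$, then all elements of $R$ would be regular on this fibre, and so would lie in $E(S)$. This is impossible because $\dim S<\dim W$.

Thus the geometric generic fibre of $(X',D')\to S$ satisfies the hypotheses of Theorem~\ref{thm:conn} and has an lc centre. Its unique minimal lc centre is Galois invariant. It is therefore the whole geometric generic fibre of an lc centre $Z'$ of $(X',D')$ that dominates $S$. By (F1), $E(S)$ is algebraically closed in $E(Z')$. Also $E$ is algebraically closed in $E(S)\subseteq E(W)$. Hence $Z'$ is geometrically integral over $E$. By the last property in Theorem~\ref{thm:MMP}, $Z'$ is birational to an lc centre $Z$ of $(X,D)$, and $Z\subseteq D$.

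\emph{The valuation.} Let $\nu$ be the order of vanishing along $Z$. As $X$ is smooth, the residue field of $\nu$ is purely transcendental over $E(Z)$. So $E$ is algebraically closed in it. If $\nu$ were nonnegative on $R$, it would have a centre on $W$, and then on $\widetilde W$ by properness. But its centre on $X$ is $Z\subseteq D$.
\end{proof}

\subsection{Constructing the curve}\label{sec:curve}

\begin{proposition}[non-rigid cubes give curves]\label{prop:curve}
Let $\F$ be a PAC field of characteristic zero. If the generic cube is not rigid, then alternative (b) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $A$ be the generic cube, and let $\Omega$ be the rational function field over $\F$ in its coefficients. Put
\[
\Gamma(s,\sigma,\tau)=\P(A(s,\sigma,\tau)),\qquad g(s,\tau)=\Gamma(s,0,\tau).
\]
Fix distinct $a_1,\dots,a_e\in\F$. Let $b(g)$ be the list of all coefficients of
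\[
g(s,0),\quad g(a_1,\tau),\ \dots,\ g(a_e,\tau).
\]
Note that $b$ is a linear map defined over $\F$. Put $E_0=\F(b(g))$, and let $E$ be the algebraic closure of $E_0$ in $\Omega$. It is a finite extension of $E_0$. By (F1), the variety
\[W=\Spec E[g]\]
is geometrically integral over $E$. It parametrizes deformations of $g$ that keep $b(g)$ fixed.

\medskip\noindent\textbf{Step 1: $W$ satisfies the hypothesis of Lemma~\ref{lem:place}.}
The generic cube is regular and not rigid, so $\Lambda_ev\subseteq T_A$ for some $v\ne0$. In particular, there is a cube $B$ over $\Omega$ with
\[
J(A)B=\sigma\tau\prod_{i=1}^e(s-a_i)\cdot v\ \ne0 .
\]
Let $\partial$ be the $\F$-derivation of $\Omega$ that sends each coefficient of $A$ to the corresponding coefficient of $B$. Then $\partial\Gamma=J(A)B$. Hence the field $\Omega_0=\ker\partial$ contains all coefficients of
\begin{equation}\label{eq:fixed}
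\Gamma(s,0,\tau),\qquad\Gamma(s,\sigma,0),\qquad\Gamma(a_i,\sigma,\tau)\quad(1\le i\le e),
\end{equation}
but it does not contain some coefficient $c$ of $\Gamma$. In characteristic zero, $\Omega_0$ is algebraically closed in $\Omega$. So $E(g)\subseteq\Omega_0$, and $c$ is transcendental over $\Omega_0$. Choose a discrete valuation of $\Omega$ that is trivial on $\Omega_0$ and negative on $c$. Its residue field $L$ contains $\Omega_0$.

View $\Gamma$ as a curve in the variable $\sigma$. It is unbounded, and its value $g$ at $\sigma=0$ is bounded. By Lemma~\ref{lem:break}, some rescaling $\Gamma(s,\rho\sigma,\tau)$ reduces to a non-constant curve $\alpha(\sigma)$ over $L$, with $\alpha(0)=g$. By~\eqref{eq:const} and~\eqref{eq:fixed},
\begin{equation}\label{eq:b}
b(\alpha(\sigma))=b(g).
\end{equation}

It remains to check that $\alpha$ lies in $W$. The coefficients of $A(s,0,\tau)$ are independent indeterminates. So any polynomial relation over $\F$ among the coefficients of $g$ also holds for $\P\circ A'$, whenever $A'$ is multi-affine in $(s,\tau)$ over an $\F$-algebra. In particular it holds for $\Gamma(s,\rho\sigma,\tau)$, and hence for $\alpha(\sigma)$. Thus $g\mapsto\alpha(\sigma)$ defines a homomorphism $\F[g]\to L[\sigma]$. By~\eqref{eq:b}, this extends to an $E$-algebra homomorphism
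\[
\varphi\colon E\otimes_{E_0}E_0[g]\to L[\sigma].
\]
Setting $\sigma=0$ gives the multiplication map onto $E[g]$. The kernel $\mathfrak p$ of that map is a minimal prime, since the two rings have the same dimension. As $\ker\varphi$ is a prime contained in $\mathfrak p$, it equals $\mathfrak p$. So $\varphi$ descends to $E[g]$, and has the properties required in Lemma~\ref{lem:place}.

\medskip\noindent\textbf{Step 2: a family of curves of low degree.}
Let $\nu$ be the valuation on $K=E(g)$ given by Lemma~\ref{lem:place}. From now on, $\kappa$, $K'$ and $\OO$ refer to $\nu$, as in Section~\ref{sec:rescale}. The field $E$ is algebraically closed in $\kappa$, and $\F$ is algebraically closed in $E\subseteq\Omega$. Therefore
\begin{equation}\label{eq:regular}
\F\text{ is algebraically closed in }\kappa .
\end{equation}

Now view $g$ as a curve in the variable $s$. It is unbounded, while its values at $a_1,\dots,a_e$ have coefficients in $E$ and so are bounded. By Lemma~\ref{lem:break}, there are $a\in\{a_1,\dots,a_e\}$ and $\rho\in K'$ such that $g(a+\rho s,\tau)$ is bounded and its reduction $\beta\in\kappa[s,\tau]^m$ satisfies
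\begin{equation}\label{eq:beta}
1\le\deg_s\beta\le d/e .
\end{equation}
The coefficients of $g(s,0)$ lie in $E$. So $\beta(s,0)$ is constant, by~\eqref{eq:const}.

\medskip\noindent\textbf{Step 3: lifting the family.}
To find rational preimages we need geometrically integral fibres. We therefore pass to integral closures. Let $x,y$ be $n$-tuples of variables, and define three finitely generated $\F$-algebras:
\begin{itemize}
\item $R_0$ is the integral closure in $\F[x]$ of the algebra generated by the components of $\P(x)$;
\item $Q\subseteq\F[x,y]$ is generated by the coefficients in $\tau$ of $\P(x+\tau y)$;
\item $R_1$ is the integral closure of $Q$ in $\F[x,y]$.
\end{itemize}
By (F3), $h(x)\mapsto h(x+\tau y)$ maps $R_0$ into $R_1[\tau]$. In particular $R_0\subseteq R_1$.

The fraction fields of $R_0$ and $R_1$ are algebraically closed in $\F(x)$ and $\F(x,y)$, respectively. By (F1), (F2) and the PAC property, there are nonzero $h_0\in R_0$ and $h_1\in R_1$ with the following property.
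\begin{itemize}
\item[$(*)$] Every $\F$-algebra homomorphism $R_0\to\F$ that does not kill $h_0$ is evaluation at a point of $\F^n$. Every $\F$-algebra homomorphism $R_1\to\F$ that does not kill $h_1$ is evaluation at a point of $\F^{2n}$.
\end{itemize}

We claim that there is an $\F$-algebra homomorphism $\psi\colon R_1\to\kappa[s]$ with
\begin{equation}\label{eq:psi}
\psi(\P(x+\tau y))=\beta(s,\tau),\qquad \psi(h_1)\ne0,\qquad\psi(h_0)\in\kappa^\times .
\end{equation}
Write $A(s,0,\tau)=x(s)+\tau y(s)$, and define $\iota\colon R_1\to\Omega[s]$ by $\iota(h)=h(x(s),y(s))$. Then $\iota(\P(x+\tau y))=g$, so $\iota(Q)\subseteq K[s]$. The map $h\mapsto\iota(h)(a)$ is injective, because the coordinates of $x(a)$ and $y(a)$ are algebraically independent over $\F$. Its values are algebraic over $E_0$, so they lie in $E$.

We first show that $\iota(R_1)\subseteq K[s]$. Each $h\in R_1$ is a root of some $\mu\in Q[T]$ with $\mu'(h)\ne0$. Then $\iota(h)$ is a root of $\iota(\mu)\in K[s][T]$. At $s=a$ this root is simple, by injectivity, and it lies in $K$. Comparing the coefficients of $(s-a)^j$ for $j=1,2,\dots$ shows that all coefficients of $\iota(h)$ lie in $K$.

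Next substitute $a+\rho s$ for $s$. The image of $Q$ then lies in $\OO[s]$. By (F3), so does the image of $R_1$. Let $\psi(h)$ be the reduction of $\iota(h)(a+\rho s)$. The first identity in~\eqref{eq:psi} holds by the definition of $\beta$. Since $\psi(h)(0)=\iota(h)(a)\in E$, the map $\psi$ is injective. Finally, $\psi(h_0)$ is integral over the algebra generated by the components of $\beta(s,0)$, and these are constant. So $\psi(h_0)$ is constant. This proves the claim.

\medskip\noindent\textbf{Step 4: descending to $\F$.}
Let $C\subseteq\kappa$ be a finitely generated $\F$-algebra with $\psi(R_1)\subseteq C[s]$. Enlarge $C$ so that it contains the inverses of $\psi(h_0)$, of one nonzero coefficient of $\psi(h_1)$, and of one nonzero coefficient of a term of $\beta$ that involves $s$. By~\eqref{eq:regular} and (F1), $\Spec C$ is geometrically integral. So there is an $\F$-algebra homomorphism $C\to\F$. Composing with it, we may assume that $\psi$ maps $R_1$ to $\F[s]$ and that $\beta\in\F[s,\tau]^m$. Properties~\eqref{eq:beta} and~\eqref{eq:psi} continue to hold, with $\F$ in place of $\kappa$.

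\medskip\noindent\textbf{Step 5: choosing a member of the family.}
Fix $s_0\in\F$, and let $\psi_{s_0}\colon R_1\to\F$ be $\psi$ followed by evaluation at $s_0$.

Suppose first that $\psi_{s_0}(h_1)\ne0$. By $(*)$, $\psi_{s_0}$ is evaluation at some $(x^*,y^*)\in\F^{2n}$. Hence
\[\beta(s_0,\tau_0)=\P(x^*+\tau_0y^*)\in\Image\P\qquad\text{for every }\tau_0\in\F.\]

This leaves finitely many values of $s_0$. For each of them, and each $\tau_0\in\F$, consider the homomorphism
\[
R_0\to\F,\qquad h\mapsto\psi_{s_0}\big(h(x+\tau_0y)\big).
\]
It sends $\P$ to $\beta(s_0,\tau_0)$. Its value on $h_0$ is a polynomial in $\tau_0$ whose constant term is $\psi(h_0)\ne0$. By $(*)$, we get $\beta(s_0,\tau_0)\in\Image\P$ for all but finitely many $\tau_0$.

Altogether we have excluded finitely many values of $\tau_0$. By~\eqref{eq:beta}, only finitely many more make $\beta(s,\tau_0)$ constant. Choose any other $\tau_0\in\F$ and put $\U(s)=\beta(s,\tau_0)$. Then $1\le\deg\U\le d/e$, and $\U(s_0)\in\Image\P$ for every $s_0\in\F$.
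\end{proof}

\subsection{Putting everything together}\label{sec:together}

To make $p_0$ independent of $n$, we first reduce the number of variables. Put $M=m(d+1)^3$. The minors of the differential of $\Phi$ have degree less than $Md$. So if $|\F|>Md$, there is a regular cube over $\F$.

\begin{lemma}\label{lem:restrict}
Suppose that $|\F|>Md$ and that no cube over $\F$ is rigid for $\P$. Then there is a subspace $V\subseteq\F^n$ of dimension at most $M+8$ such that no cube over $\F$ is rigid for $\P|_V$.
\end{lemma}
\begin{proof}
Let $A_0$ be a regular cube over $\F$. The space $T_{A_0}$ is spanned by $r\le M$ vectors $J(A_0)\lambda_iw_i$, with $\lambda_i\in\Lambda_1$ and $w_i\in\F^n$. Let $V$ be spanned by the $w_i$ and the eight coefficient vectors of $A_0$.

For a cube $A$ in $V$, let $T'_A\subseteq T_A$ be the corresponding space for $\P|_V$. We have $T'_{A_0}=T_{A_0}$, so the generic rank for $\P|_V$ is also $r$. Hence a cube $A$ that is regular for $\P|_V$ is regular for $\P$ and satisfies $T'_A=T_A$. If it were rigid for $\P|_V$, it would be rigid for $\P$.
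\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $p_0\ge Md$. If some cube over $\F$ is rigid, then Proposition~\ref{prop:rigid} gives (a). So it suffices to prove the implication
\begin{equation}\label{eq:implication}
\text{no cube over $\F$ is rigid for $\P$}\quad\Longrightarrow\quad\text{(b) holds for $\P$}.
\end{equation}
Over a PAC field of characteristic zero, this follows from Lemma~\ref{lem:open} and Proposition~\ref{prop:curve}.

Now let $\F$ be finite. Since $\Image(\P|_V)\subseteq\Image\P$, Lemma~\ref{lem:restrict} lets us assume $n\le M+8$. Over a field with more than $Md$ elements, a cube is regular exactly when $\dim T_A$ is maximal among all cubes over that field. So the assertion that~\eqref{eq:implication} holds for all $n\le M+8$, all $t<d$ and all $\P$ of degree at most $d$ is a single first-order sentence in the language of rings. This sentence depends only on $m$ and $d$.

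If it failed in finite fields of arbitrarily large characteristic, then by {\L}o\'s's theorem and (F4) it would fail in a PAC field of characteristic zero. We have just shown that it does not. So it holds in every finite field of characteristic greater than some $p_0(m,d)$. Finally, as $|\F|>d$, the non-constant polynomial map $\U$ is also non-constant as a function.
\end{proof}

\begin{remark}
The inner polynomials are explicit. Suppose that $\F$ is finite and admissible, and that (b) fails. By~\eqref{eq:implication}, one of the minors in Lemma~\ref{lem:open} is a nonzero polynomial in $A$. Its degree is at most $m(d+1)^7$. So a uniformly random cube is rigid with probability at least $1-m(d+1)^7/|\F|$. The $X_i$ are then translates of the Taylor coefficients of $\P$ along that cube.
\end{remark}

\section{Applications}\label{sec:apps}

Let $\F$, $\P$ and $u$ be as in Theorem~\ref{thm:rank} or Theorem~\ref{thm:circuit}, and put $t=\lfloor d/u\rfloor$. Then $1\le t<d$ and $d/(t+1)<u$, so alternative (b) is excluded. Hence $\P\subseteq\F[X_1,\dots,X_N]$ with $N\le mtd^3$, where each $X_i$ is homogeneous in $x-x_0$ of degree between $1$ and $t$.

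Compare homogeneous parts in $x-x_0$. We see that every component of $\P$ is a linear combination of those monomials in the $X_i$ whose degree in $x$ is at most $d$. Each such monomial has at most $d$ factors, so their number is at most
\begin{equation}\label{eq:monomials}
\binom{N+d}{d}\le\Big(\frac{3(N+d)}{d}\Big)^d\le(6md^3)^d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We have $\rank_{d/u}(\P)\le N\le md^4/u$. The bound on $\rk_{d/u}(\P)$ is~\eqref{eq:monomials}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
There are $\binom{n+t}{t}=O(n^t)$ monomials in $x$ of degree at most $t$, and each costs at most one gate. All the $X_i$ can then be computed with $O(Nn^t)$ further gates. The monomials counted in~\eqref{eq:monomials}, and $m$ linear combinations of them, cost $O(m(6md^3)^d)$ gates. This proves the first bound.

For the second assertion, note that $t\ge d/(2u)$. So $n\ge(6md^3)^{2u}$ implies $n^t\ge(6md^3)^d$.
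\end{proof}

The graph examples of~\cite{MW25} show that linear growth in $m$ is necessary.

\begin{example}\label{ex:sharp}
Let $u\ge2$ divide $d$, and let $q>u^2$. Let $Y_1,\dots,Y_k$ be products of disjoint sets of $d/u$ variables, and put
\[\P=(Y_1,\dots,Y_k,Y_1^u,\dots,Y_k^u),\qquad m=2k.\]
The image of $\P$ over $\F_q$ has $q^k$ points, so $\rank_{d/u}(\P)\ge k=m/2$. Now let $(f_1,\dots,f_k,g_1,\dots,g_k)$ be a curve of degree below $u$ in the image. Then $g_i=f_i^u$ as functions, and hence as polynomials, because $q>u^2$. This forces every $f_i$ and $g_i$ to be constant. Thus $\udeg(\P)\ge u$.
\end{example}

\section{Open Problems}\label{sec:open}

\begin{problem}
Does Theorem~\ref{thm:main} hold for every finite field with $\ch(\F)>d$, perhaps with a larger power of $d$? Proposition~\ref{prop:rigid} already holds in this range. Proposition~\ref{prop:curve} uses characteristic zero for separability and for the minimal model program, and it uses the PAC property to find rational points. Even a bound on $p_0$ that is polynomial in $m$ and $d$ seems to need a new idea.
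\end{problem}

\begin{problem}
For line-free images over large prime fields, the largest value of $\rank_{d/2}(\P)/m$ lies between a positive constant and $d^4/2$. Is it bounded independently of $d$? A bound of $O(md)$ on the number of parts in alternative (a) would give, by the count in~\eqref{eq:monomials}, the full conjecture $\rk_{d/2}(\P)\le(2m)^{O(d)}$ of~\cite{MW25} in large characteristic.
\end{problem}

\end{document}
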